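\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{prf}{\begin{proof}[\bf Proof]}{\end{proof}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dl}{\mathrm{d}\log}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\hp}{\hat{\varphi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Integrable deformations of cluster maps\\ for pairs of Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each pair of simply laced Dynkin diagrams defines a periodic cluster map, which can be deformed by inserting constants into its exchange relations. For every pair of type $A\times A$ we construct a two-parameter family of Liouville integrable deformations, with first integrals given by a spectral curve. We then determine all deformations with zero algebraic entropy, for every pair except $A_1\times A_1$, $A_2\times A_2$ and $D_n\times A_1$. Besides periodic maps and the $A\times A$ family, there is only a one-parameter family of type $D_n\times D_n$, whose Liouville integrability is left open. No other deformation is Liouville integrable. The same analysis gives a Laurentification of the $A\times A$ maps.
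\end{abstract}

\section{Lyness maps and pairs of Dynkin diagrams}

The recurrence $x_{n+2}x_n=ax_{n+1}+b$ has period five when $b=a^2$ \cite{lyness}, which is the $A_2$ case of Zamolodchikov periodicity \cite{zam}. For other values of $b$ it loses this periodicity but remains Liouville integrable. Hone and Kouloukas \cite{HK} looked for further cluster maps with this behaviour. They showed that constants can be inserted into the exchange relations without changing the invariant presymplectic form, and in types $A_3$ and $A_4$ they found two-parameter integrable families, together with lifts having the Laurent property. Their conditions on the constants are necessary and sufficient for certain chosen first integrals of the periodic map to survive.

Types $B_2$, $B_3$ and $D_4$ were then treated in \cite{HKM}, and deformations of type $D_{2n}$ were Laurentified in \cite{kim}. Grabowski, Hone and Kim \cite{GHK} constructed deformations of type $A_{2n}$ with zero algebraic entropy. They proved Liouville integrability for $n\le3$, and left the general case and the existence of a Lax pair open. All of this work concerns a single Dynkin diagram. However, Zamolodchikov periodicity holds for every \emph{pair} of diagrams \cite{keller}, a single diagram being a pair in which one member is $A_1$. This is the setting we adopt.

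Let $\Delta,\Delta'$ be simply laced Dynkin diagrams with Coxeter numbers $h,h'$, and let $N=h+h'$. A \emph{node} is a pair $v=(i,i')\in\Delta\times\Delta'$, with basis vector $e_v=e_i\otimes e_{i'}$. Let $A,A'$ be the adjacency matrices acting on the first and second factors, and put
$$
C=2-A,\qquad C'=2-A',\qquad G=A-A',\qquad g_v=Ge_v .
$$
We write $x^t=\prod_vx_v^{t_v}$, and $[t]_+=\max(t,0)$ entrywise. Colour the nodes even and odd, so that neighbours differ. For constants $a_v,b_v\in\C^*$, the deformed exchange relations are
\begin{equation}\label{T}
x_v(u+1)\,x_v(u-1)=a_v\,x(u)^{Ae_v}+b_v\,x(u)^{A'e_v},
\end{equation}
where $x_v(u)$ is defined when $u\in\Z$ has the parity of $v$. The exchange matrix is $G$ with the signs of the odd rows reversed. Mutating at all even nodes and then at all odd nodes gives the map $\varphi:(x(0),x(1))\mapsto(x(2),x(3))$. By Lemma 1.1 of \cite{HK}, the two-form
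\begin{equation}\label{om}
\omega=\sum_{v,w}G_{vw}\,\dl x_v(u)\wedge\dl x_w(u+1)
\end{equation}
is independent of $u$.

As in \cite{FH,HK}, we remove the kernel of $\omega$ by passing to the torus $\X_u$ whose characters are the monomials in $x(u),x(u+1)$ with exponents orthogonal to $\ker G$. Its dimension is $2d=\operatorname{rank}G$. The relations \eqref{T} identify all the $\X_u$ birationally, and $\varphi$ induces a symplectic birational map $\hp$ of $\X_0$. This map is \emph{Liouville integrable} if it has $d$ independent rational first integrals in involution. Its \emph{entropy} \cite{BV} is $\lim n^{-1}\log\deg\hp^n$.

The functions $Y_v(u)=(a_v/b_v)\,x(u)^{g_v}$ satisfy
\begin{equation}\label{Y}
Y_v(u+1)\,Y_v(u-1)=c_v\,\frac{(1+Y(u))^{Ae_v}}{(1+Y(u)^{-1})^{A'e_v}},
\qquad c_v=\frac{a^{C'e_v}}{b^{Ce_v}} .
\end{equation}
Up to constant factors, the entries of $Y(u)$ and $Y(u+1)$ generate a subgroup of finite index in the character group of $\X_u$. The $c_v$ are unchanged by rescaling the $x_v$, and they determine the coefficients up to rescaling and a finite ambiguity. Let
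$$K=\{v: c_v\neq1\}.$$
When $K$ is empty, \eqref{Y} has period dividing $2N$ by Keller's theorem \cite{keller}, so $\hp$ is periodic. Our first result says that in type $A\times A$ two of the $c_v$ can be chosen freely.

\begin{thm}\label{main1}
Let $\Delta\times\Delta'=A_{k-1}\times A_{m-1}$, with $k,m\ge2$ and $(k,m)\ne(2,2)$. If $K\subset\{(1,1),(k-1,m-1)\}$, then $\hp$ is Liouville integrable. The coefficients of the polynomial \eqref{R} provide
$$d=\tfrac12\big((k-1)(m-1)-\gcd(k,m)+1\big)$$
independent first integrals in involution, for all values of the parameters.
\end{thm}

For the converse we label $D_n$ so that $1$ is the end of the tail and $n-1,n$ form the fork. We allow $D_3=A_3$, where $1$ is the middle vertex, and in $D_4$ any leaf may be labelled $1$.

\begin{thm}\label{main2}
Suppose that $\Delta\times\Delta'$ is not, in either order, $A_1\times A_1$, $A_2\times A_2$ or $D_n\times A_1$ with $n\ge3$, and that $K\neq\emptyset$. Then $\hp$ has zero entropy if and only if one of the following holds:
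\begin{enumerate}
\item[(i)] both diagrams are of type $A$, and $K$ is contained in a pair of opposite corners of the rectangle $\Delta\times\Delta'$;
\item[(ii)] $\Delta=\Delta'=D_n$ with $n\ge3$, $K=\{(1,1)\}$, and the ratios $\gamma_v=a_v/b_v$ satisfy
$$\gamma_{n-1,n-1}\,\gamma_{n,n}=\gamma_{n-1,n}\,\gamma_{n,n-1}.$$
\end{enumerate}
Outside case (ii), $\hp$ is Liouville integrable if and only if (i) holds.
\end{thm}

\begin{remark}
The $A_4$ map of \cite{HK} is the case $A_4\times A_1$, with initial data taken along a diagonal. In the normalization used there $c_2=b_1$ and $c_3=b_4$. So the conditions $b_1=1=b_4$ found there are necessary for any complete set of rational integrals, whatever its form. The $A_6$ family of \cite{GHK} is presented with three parameters; by Theorem \ref{main2}, at most two can remain after rescaling. If either diagram is of type $E$, then every nonperiodic deformation has positive entropy. The last condition in (ii) only fixes a sign, and is automatic for positive coefficients.
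\end{remark}

In the next section we prove Theorem \ref{main1} by realizing $\varphi$ as an isospectral transformation of a difference operator. Section 3 analyses the singularities of an arbitrary deformation, which leads to Theorem \ref{main2} and to Laurentification. The last section lists what remains open.

\section{Deformations of type $A\times A$ periodic maps}

Here the nodes are the interior points $(r,s)$ of the rectangle $[0,k]\times[0,m]$, the parity of a node is that of $r+s$, and $N=k+m$.

\subsection{A normal form}

Consider the octahedron recurrence
\begin{equation}\label{oct}
x_{r,s}(u+1)x_{r,s}(u-1)=x_{r-1,s}(u)x_{r+1,s}(u)+x_{r,s-1}(u)x_{r,s+1}(u)
\end{equation}
with the following values on the sides of the rectangle, where $p,q\in\C^*$:
\begin{equation}\label{bc}
x_{r,s}=q^{r+s}\quad(r=0\text{ or }s=m),\qquad x_{r,s}=p\,q^{-r-s}\quad(s=0\text{ or }r=k).
\end{equation}
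This is a system of the form \eqref{T}. Each side carries a geometric progression, so the only contributions to the $c_v$ come from the four corners. A corner multiplies $c_v$ at the nearest node by the ratio of the values extrapolated from its two sides. Hence $c_{1,1}=p^{-1}$, $c_{k-1,m-1}=pq^{-2N}$, and all other $c_v$ equal 1.

\begin{lem}\label{normal}
Every system in Theorem \ref{main1} can be rescaled to the form \eqref{oct}, \eqref{bc}.
\end{lem}

\begin{prf}
Choose $p,q$ to give the same $c_v$, and let $\tilde a,\tilde b$ be the given coefficients divided by those of the normal form. Put $\tilde a=1$ for $s=0,m$ and $\tilde b=1$ for $r=0,k$. For a function $\mu$ on the rectangle let $\delta\mu=\mu_{r-1,s}\mu_{r+1,s}/\mu_{r,s}^2$, and define $\delta'$ likewise in $s$. Equality of the $c_v$ says that $\delta'\tilde a=\delta\tilde b$.

Solve $\delta\mu=\tilde a$ for $s=0,1$, and extend $\mu$ by $\delta'\mu=\tilde b$. Since $\delta$ and $\delta'$ commute, $\delta\mu=\tilde a$ for all $s$. Thus $\mu$ is a geometric progression on each of the sides $r=0$, $s=m$, $s=0$, $r=k$, say with ratios $q_1,q_2,q_3^{-1},q_4^{-1}$. We may multiply $\mu$ by $\lambda_0\lambda_1^r\lambda_2^s\lambda_3^{rs}$. With $\lambda_3^N=q_1q_4/(q_2q_3)$ and suitable $\lambda_0,\lambda_1,\lambda_2$, this makes $\mu_{0,0}=1$ and all the $q_i$ equal to one number $\zeta$. Then $\mu x$ satisfies \eqref{oct}, \eqref{bc} with $\zeta q$ in place of $q$.
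\end{prf}

\subsection{Polygons and the spectral curve}

Put $z_0=(-1)^{k-1}$. A \emph{polygon} is a sequence $V_i\in\C^k$ with $V_{i+N}=z_0V_i$, such that the $N$-periodic minors $f_j=\det(V_{j+1},\ldots,V_{j+k})$ are nonzero. It satisfies a unique equation
$$
(LV)_i:=V_{i+k}+L_{i,i+k-1}V_{i+k-1}+\cdots+L_{i,i}V_i=0,
$$
whose coefficients are $N$-periodic, with $L_{i,i}=\xi_i:=(-1)^kf_i/f_{i-1}$. Let $L(z)$ be the $N\times N$ matrix of $L$ on sequences with $\psi_{i+N}=z\psi_i$, in the coordinates $\psi_1,\ldots,\psi_N$, and define
\begin{equation}\label{R}
R(\lambda,z)=\det\big(L(z)-\lambda\big).
\end{equation}
When all the $f_j$ are equal, these are the superperiodic operators whose spectral theory was developed by Krichever \cite{kri}.

We use the determinantal solution of \eqref{oct}, as in Volkov's proof of periodicity \cite{volkov}. For $u\equiv r+s \bmod 2$, let $P_{r,s}(u)$ be the determinant of the vectors with indices in
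$$
J_{r,s}(u)=\left(\tfrac{u-r-s}2,\tfrac{u+r-s}2\right]\cup\left(\tfrac{u+r+s}2,\tfrac{u-r+s}2+k\right].
$$
By the three-term Pl\"ucker relation, $P$ satisfies \eqref{oct}, with boundary values
\begin{equation}\label{Pbc}
P_{r,s}(u)=f_{(u+r+s)/2}\quad(r=0\text{ or }s=m),\qquad
P_{r,s}(u)=f_{(u-r-s)/2}\quad(s=0\text{ or }r=k).
\end{equation}
Cramer's rule gives $L_{i,i+r}=\pm P_{r,1}(2i+r-1)/f_{i-1}$. So the $f_j$ and the interior minors at two consecutive times determine $L$ rationally, and hence determine the polygon up to $SL_k$. There are $km+1$ of these data, which is the dimension of the space of polygons modulo $SL_k$, so they are birational coordinates. The reconstruction remains valid for \emph{any} fixed nonzero $f_j$ and generic interior data, because each step of \eqref{oct} is then still birational, and no denominator vanishes identically.

Given a generic solution of \eqref{oct}, \eqref{bc}, let $V^{(u)}$ be the polygon with interior minors $P(u-1)=q^{u-1}x(u-1)$ and $P(u)=q^ux(u)$, and with
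$$
f_j=p\,q^{2j}\quad(u-N\le2j<u),\qquad f_j=q^{2j}\quad(u\le 2j<u+N).
$$
We regard $R$ as a function of $(x(0),x(1))$ by evaluating it on $V^{(1)}$.

\begin{lem}\label{inv}
The polynomial $R$ is invariant under $\varphi$.
\end{lem}

\begin{prf}
Suppose $L_{j,j+1}\ne0$. Let $E$ be the $N$-periodic operator that replaces $V_{j+1}$ by $V_{j+1}+\beta V_j$, where $\beta=(\xi_j-\xi_{j+1})/L_{j,j+1}$. Up to periodicity, the only possible entry of $ELE^{-1}$ below the diagonal is in position $(j+1,j)$, and it equals $\beta(\xi_j-\xi_{j+1}-\beta L_{j,j+1})=0$. The leading coefficient is unchanged, so $ELE^{-1}$ is the operator of the polygon $EV$. On its diagonal $\xi_j$ and $\xi_{j+1}$ are exchanged. This move therefore preserves $R$ and replaces $f_j$ by $f_{j-1}f_{j+1}/f_j$. It fixes every minor except those containing the index $j+1$ but not $j$, modulo $N$.

For $V^{(u)}$, the values \eqref{Pbc} at time $u$ are $q^u$ times \eqref{bc}. Hence $P(u+1)=q^{u+1}x(u+1)$. Now apply the move at each $j\bmod N$ with $2j\equiv u\bmod N$. There are at most two such $j$, and they are not adjacent. The move is defined, since $L_{j,j+1}$ is a nonzero multiple of $P_{1,1}(u)$ or of $P_{1,1}(u+N)=P_{k-1,m-1}(u)$. For $2j=u$ it changes $f_j$ from $q^{2j}$ to $pq^{2j}$, and for $2j=u+N$ from $pq^{2j-2N}$ to $q^{2j}$. These are exactly the changes needed to reach the $f_j$ of $V^{(u+1)}$.

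An interior minor $P_{r,s}(u')$ can change only if $2j\equiv u'\pm(r+s)\bmod 2N$. Since $2\le r+s\le N-2$, this is impossible for $u'=u,u+1$. The moves thus turn $V^{(u)}$ into $V^{(u+1)}$. Finally, up to an overall scalar and a shift of the index, $V^{(3)}$ is the polygon $V^{(1)}$ built from the data $(x(2),x(3))$.
\end{prf}

The move used above is a Darboux transformation. It has the form of a Weyl group reflection in the geometric crystal on the Grassmannian \cite{frieden}, and for $k=2$ it is closely related to centroaffine recutting \cite{AFT}.

\subsection{The two-form on a level set}

Let $W_j$ be the covector that vanishes on $V_{j+1},\ldots,V_{j+k-1}$ and has $W_j(V_{j+k})=1$. Define an operator $L'$ by $L'_{ij}=W_j(V_i)$ for $j-N<i\le j$, with all other entries zero. Using $LV=0$, one sees that $(LL')_{ij}$ equals $-1$ for $i=j$, equals $z_0$ for $i=j-N$, and vanishes otherwise (compare \cite{kri}). Let $V$ be the $N\times k$ matrix with rows $V_i$, and $W$ the $k\times N$ matrix with columns $W_j$. Then
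\begin{equation}\label{LL}
L(z)^{-1}=\frac{L'(z)}{z_0z-1},\qquad L'(z_0)=VW,\qquad WL(z_0)=0,
\end{equation}
and the columns of $V$ are a basis of $\ker L(z_0)$.

\begin{lem}\label{form}
On the family of polygons $V^{(1)}$ we have $2\omega=-\tr\big(W\,\rd L(z_0)\wedge\rd V\big)$.
\end{lem}

\begin{prf}
For a set $J$ of $k$ indices, let $V_J$ be the matrix with those columns, $P_J=\det V_J$, and $\vartheta_J=\rd V_J\,V_J^{-1}$. The form $\vartheta_J$ does not depend on the order or signs of the columns. For a closed path of such sets, define two sums over its edges $J\to J'$:
$$
\Theta=\sum\tr(\vartheta_J\wedge\vartheta_{J'}),\qquad \Lambda=\sum\dl P_J\wedge\dl P_{J'} .
$$
For a triangle with matrices $V_J$, $V_JM_1$, $V_JM_1M_2$ these become
$$
\Theta=\tr(M_1^{-1}\rd M_1\wedge\rd M_2\,M_2^{-1}),\qquad\Lambda=\dl\det M_1\wedge\dl\det M_2 .
$$
If the three sets share $k-1$ elements, we can take $M_1,M_2$ to differ from the identity in the last column only, and $\Theta=\Lambda$. If they are distinct subsets of a set with $k+1$ elements, we can take $M_1,M_2$ block triangular, with an identity block of size $k-2$ and the blocks
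$$
\begin{pmatrix}\alpha&0\\ \beta&1\end{pmatrix},\qquad\begin{pmatrix}1&1/\alpha\\0&-\beta/\alpha\end{pmatrix}.
$$
Then $\Theta=\dl\beta\wedge\dl\alpha=-\Lambda$. If two of the sets coincide, $\Theta=\Lambda=0$.

Attach to each point $(r,s)$ of the rectangle the set $J_{r,s}(u)$ with $u\in\{0,1\}$. In the unit square with lowest corner $(r,s)$, the four sets share $k-1$ elements when $r+s$ is even, and lie in a set of $k+1$ elements when $r+s$ is odd. So $\Theta=(-1)^{r+s}\Lambda$ around this square.

Sum over all squares, oriented anticlockwise. On the right, edges meeting the boundary contribute nothing, since the $f_j$ are constant, and the other edges give $2\omega$. On the left only the boundary remains, and by \eqref{Pbc} it runs once through the sets $(j,j+k]$, $j\bmod N$, in decreasing order. Writing $\vartheta_j$ for the corresponding forms, we get
$$
2\omega=\sum_{j=1}^N\tr(\vartheta_j\wedge\vartheta_{j-1})=\sum_{j=1}^N\tr\big((\vartheta_j-\vartheta_{j-1})\wedge\vartheta_j\big).
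$$
The operator $\vartheta_j-\vartheta_{j-1}$ kills $V_{j+1},\ldots,V_{j+k-1}$ and sends $V_{j+k}$ to $(L\,\rd V)_j$, so it equals $(L\,\rd V)_j\otimes W_j$. Also $W_j\vartheta_j=-\rd W_j$. Hence $2\omega=\tr(\rd W\wedge L(z_0)\rd V)$, and the result follows from $WL(z_0)=0$.
\end{prf}

The next proof follows the residue method of Krichever and Phong \cite{KP}, applied to triangular operators in \cite{KI}, with a two-form familiar from quasi-Hamiltonian geometry \cite{AMM}. We triangularize $L(z)$ instead of diagonalizing it, so that no assumption on the spectral curve is needed.

\begin{lem}\label{iso}
The form $\omega$ vanishes on each component $Z$ of a general level set of $R$.
\end{lem}

\begin{prf}
Put $z=t^N$. Let $\Gamma$ be the smooth projective curve whose function field is the splitting field of $R(\lambda,t^N)$ over $\C(t)$. Let $F=\C(Z)$, and let $\rd$ act on $F(\Gamma)$ along $Z$, treating $\C(\Gamma)$ as constants. For invertible matrices $\Phi,U$, with $M=\Phi U\Phi^{-1}$, put
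$$
\Omega(\Phi,U)=\tr(M^{-1}\rd M\wedge\rd\Phi\,\Phi^{-1})-\tr(\Phi^{-1}\rd\Phi\wedge\rd U\,U^{-1}).
$$
The Leibniz rule gives
\begin{equation}\label{coc}
\Omega(\Phi_1\Phi_2,U)=\Omega(\Phi_1,\Phi_2U\Phi_2^{-1})+\Omega(\Phi_2,U).
\end{equation}

Write $L(z)=\Phi U\Phi^{-1}$ over $F(\Gamma)$ with $U$ upper triangular, and let $\Omega=\Omega(\Phi,U)$. The diagonal of $U$ lies in $\C(\Gamma)$, so $\rd U$ is strictly upper triangular. It follows from \eqref{coc} that $\Omega$ is unchanged when $(\Phi,U)$ is replaced by $(\Phi B,B^{-1}UB)$ with $B$ upper triangular. By the Iwasawa decomposition, at any given place of $F(\Gamma)/F$ we may therefore assume that $\Phi$ and $\Phi^{-1}$ are regular. Since $\rd$ preserves regularity, \eqref{LL} shows that $\Omega$ is regular wherever $z\ne0,\infty,z_0$.

\emph{Places over $z=0,\infty$.} Conjugating $L(z)$ by $\operatorname{diag}(t^i)$, or multiplying it by a power of $t$, does not change $\Omega$. After this conjugation,
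\begin{equation}\label{Lt}
L=\operatorname{diag}(\xi_i)+\cdots+t^kS^k
\end{equation}
is a polynomial in $t$, where $S$ is the cyclic permutation matrix. So $L$ at $t=0$, and $t^{-k}L$ at $t=\infty$, are constant, invertible and diagonalizable. A diagonalizable upper triangular matrix is diagonalized by an upper triangular one. We may thus arrange that the value of $U$ at the place is diagonal, hence constant. Then $\rd L$ and $\rd U$ vanish there, and so does $\Omega$.

\emph{Places over $z=z_0$.} By \eqref{LL}, $(z_0z-1)\Omega$ is regular, with value
$$
\tr(W\rd L\wedge\rd\Phi\,\Phi^{-1}V)-\tr(\Phi^{-1}\rd\Phi\wedge\rd U\,\Phi^{-1}VW\Phi),
$$
where all matrices are now evaluated at the place. An upper triangular matrix carries any subspace to a coordinate subspace, so we may assume that $\ker U$ is one. It is spanned by the columns of $\Phi^{-1}V$. Therefore $\rd U\,\Phi^{-1}V=0$, and the second term vanishes. Moreover, the columns of $\rd V-\rd\Phi\,\Phi^{-1}V=\Phi\,\rd(\Phi^{-1}V)$ lie in $\ker L$, while $W\rd L\,V=-WL\,\rd V=0$. The first term is thus $\tr(W\rd L\wedge\rd V)=-2\omega|_Z$.

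Now multiply $\Omega$ by the differential $dz/z$ on $\Gamma$. The residues add up to $-2\omega|_Z$ times the degree of $z$ on $\Gamma$. By the residue theorem this sum is zero.
\end{prf}

\subsection{Liouville integrability}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
The eigenvalues of $G$ are $2\cos(\pi r/k)-2\cos(\pi s/m)$ for $0<r<k$, $0<s<m$. So its corank is $\gcd(k,m)-1$, and $d$ is as stated.

By \eqref{Lt}, a monomial $\lambda^iz^j$ occurs in $R$ only if $Nj\le k(N-i)$, and its coefficient is constant if equality holds or if $j=0$. Since $L(z_0)$ has corank $k$, the coefficient of $\lambda^i$ is divisible by $(z-z_0)^{[k-i]_+}$. Hence, for a fixed polynomial $R_0$,
$$
R=R_0+\sum I_{ij}\,\lambda^i\,z^{j-[k-i]_+}(z-z_0)^{[k-i]_+},
$$
where the sum is over $[k-i]_+<j<k(N-i)/N$. These are the interior lattice points of the triangle with vertices $(0,k)$, $(k,0)$, $(N,0)$. It has area $km/2$ and $k+m+\gcd(k,m)$ boundary points, so by Pick's formula there are exactly $d$ functions $I_{ij}$. They are first integrals by Lemma \ref{inv}.

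By Lemma \ref{iso} their general level set is isotropic for a form of rank $2d$, so its codimension is at least $d$. Therefore the $I_{ij}$ are independent. The tangent spaces to the level sets are then maximal isotropic, so they contain $\ker\omega$. Thus the $I_{ij}$ descend to $\X_0$, where their level sets are Lagrangian. This means that they Poisson commute.
\end{proof}

\begin{remark}
For $k=2$, that is for the single diagram $A_{m-1}$,
$$
R=z^2-z\,\tr(M_N\cdots M_1)+\prod_{i=1}^N(\xi_i-\lambda),\qquad
M_i=\begin{pmatrix}-L_{i,i+1}&\lambda-\xi_i\\1&0\end{pmatrix}.
$$
In type $A_4$ the trace is cubic in $\lambda$, and its two highest coefficients are the commuting integrals.
\end{remark}

\section{Singularity patterns and algebraic entropy}

From now on $\Delta\times\Delta'$ is as in Theorem \ref{main2}. The vectors $g_v$ are then primitive, and \emph{no two of them are proportional}. Indeed, their entries are $0,\pm1$. If both ranks exceed 1, the positive and negative parts of $g_v$ determine $v$, and $g_v=-g_w$ forces $A_2\times A_2$. If one diagram is $A_1$, proportionality requires two leaves with a common neighbour, which happens only in $D_n$.

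\subsection{Liouville integrability implies zero entropy}

We use two consequences of the product formula for dynamical degrees \cite{DN}. Entropy is unchanged by a generically finite semiconjugacy, and a map preserving each fibre of a fibration with connected fibres has the entropy of its restriction to a very general fibre. We also use the quasi-Albanese map \cite{iitaka}. If $Z$ is smooth and projective and $D$ is a simple normal crossing divisor, this is a morphism $\alpha$ from $Z\setminus D$ to a semi-abelian variety $\mathcal G$, such that every one-form with logarithmic poles along $D$ is the pullback of an invariant form.

\begin{lem}\label{ent}
If $\hp$ is Liouville integrable, then its entropy is zero.
\end{lem}

\begin{prf}
Take a smooth projective model on which the integrals $I_1,\ldots,I_d$ define a morphism, and $\omega$ has logarithmic poles along a simple normal crossing divisor $D$. Let $Z$ be a component of a very general fibre. After passing to a power, $\hp$ preserves $Z$.

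By generic smoothness, near each point of $Z$ there are vector fields $\partial_i$ tangent to $D$ with $\partial_iI_j=\delta_{ij}$. Since $Z$ is Lagrangian, the forms $\omega(\partial_i,\cdot)|_Z$ do not depend on this choice. They are therefore global, logarithmic and $\hp$-invariant, and they form a coframe at a general point.

Write them as pullbacks by $\alpha$ of invariant forms, and divide $\mathcal G$ by the largest connected algebraic subgroup on which these forms vanish. The map $\alpha$ is still generically finite onto its image. The forms vanish on the image of $x\mapsto\alpha(\hp x)-\alpha(x)$, and hence on the connected algebraic subgroup generated by differences of points of that image. So the image is a point, and $\alpha$ semiconjugates $\hp|_Z$ to the restriction of a translation. A translation extends to an equivariant projective compactification of $\mathcal G$, where it fixes the numerical class of an ample divisor. Its entropy is therefore zero.
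\end{prf}

\subsection{Singularities along a divisor}

The tropical version of \eqref{Y} is
\begin{equation}\label{trop}
\eta(u+1)+\eta(u-1)=A[\eta(u)]_+-A'[-\eta(u)]_+ .
\end{equation}
It is reversible and positively homogeneous, so it preserves the greatest common divisor of the entries of $(\eta(u-1),\eta(u))$. Its solutions are periodic, by tropicalizing Keller's theorem. If $\pi_\pm$ is the sum of $[\pm\eta(u)]_+$ over a period, then summing \eqref{trop} gives $C^{-1}\pi_-=C'^{-1}\pi_+$. The inverse of a Cartan matrix has positive entries, so the support of this vector is both a union of rows and a union of columns. Hence
\begin{equation}\label{pos}
C^{-1}\pi_-\text{ has all entries positive whenever }\eta\ne0 .
\end{equation}

Let $\eta^v$ be the solution with $\eta^v(0)=-g_v$ and $\eta^v(\pm1)=0$. It is even in $u$, and $\eta^v(\pm2)=g_v$. A \emph{return} of $\eta^v$ is a pair $(\ell,v')$ with $\ell\ge0$ such that $\eta^v(\ell+u)=\eta^{v'}(u)$ for all $u$.

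Identify $\X_0$ with the complement of the coordinate hyperplanes in $\mathbb P^{2d}$. For a prime divisor $E\subset\mathbb P^{2d}$, put
$$y_v(u)=-\ord_EY_v(u),\qquad \epsilon_v(u)=[\ord_E(1+Y_v(u))]_+ ,$$
with entries of the wrong parity set to zero. Then \eqref{Y} gives
\begin{equation}\label{val}
y(u+1)+y(u-1)=A[y(u)]_+-A'[-y(u)]_+-G\epsilon(u).
\end{equation}
We call $(v,u)$, with $u\ge1$, an \emph{event} if $\epsilon_v(u)>0$, that is, if $Y_v(u)=-1$ on $E$.

\begin{lem}\label{event}
A coordinate hyperplane has no events. On any other $E$, an event $(v,u)$ satisfies, for some $\mu\in\Z$,
$$\epsilon(u)=e_v,\qquad y(u-1)=\mu g_v,\qquad y(u)=0,\qquad y(u+1)=-(\mu+1)g_v .$$
\end{lem}

\begin{prf}
The form $\omega^d$ is an invariant volume form on every $\X_u$. Its order is $-1$ along the coordinate hyperplanes and $0$ along every other $E$. Suppose that multiplicatively independent characters $\chi_1,\ldots,\chi_j$ of $\X_{u-1}$ take nonzero constant values $\beta_i$ on $E$. Write $\dl\chi_i=(1-\beta_i/\chi_i)\,\dl(\chi_i-\beta_i)$. A wedge product of logarithmic differentials has at most a simple pole, so
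\begin{equation}\label{vol}
\sum_i\ord_E(\chi_i-\beta_i)\le1+\ord_E\omega^d .
\end{equation}
This proves the first claim. Since the $g_w$ are not proportional, it also gives $\epsilon(u)=e_v$.

By \eqref{om}, the residue of $\omega$ along $E$ is $\pm\dl\chi|_E$, where $\chi=x(u)^{y(u-1)}x(u-1)^{-y(u)}$ is a character of order zero along $E$. The residue vanishes, so $\chi$ is constant on $E$. By \eqref{vol}, $\chi$ and $x(u)^{g_v}$ are multiplicatively dependent. Hence $y(u)=0$ and $y(u-1)\in\Z g_v$, and \eqref{val} gives $y(u+1)$.
\end{prf}

Let $E$ be other than a coordinate hyperplane, so that $y(0)=y(1)=0$. Define the \emph{height} to be the greatest common divisor of the entries of $(y(u-1),y(u))$. It starts at zero and changes only at events. It rises by one if $\mu\ge0$, and falls by one if $\mu<0$. While the height is positive, $y$ divided by the height obeys \eqref{trop}, even across events. After a rising event $(v,u_0-1)$ this quotient is $\eta^v(u-u_0)$, and before a falling event $(v',u_1+1)$ it is $\eta^{v'}(u-u_1)$.

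Match rising and falling events in the same way as opening and closing brackets. We call a rising event $(v,u_0-1)$, together with its partner $(v',u_0+\ell+1)$, a \emph{singularity} of \emph{length} $\ell$ from $v$ to $v'$. Then $(\ell,v')$ is a return of $\eta^v$. If there is no partner we put $\ell=\infty$, and omit all terms involving $v'$. The height is the number of open brackets, so
\begin{equation}\label{dec}
\begin{aligned}
[-y(u)]_+&=\sum_{u_0\le u\le u_0+\ell}[-\eta^v(u-u_0)]_+,\\
\epsilon(u)&=\sum\big(\delta_{u,u_0-1}\,e_v+\delta_{u,u_0+\ell+1}\,e_{v'}\big),
\end{aligned}
\end{equation}
with both sums taken over the singularities on $E$.

If $y(u)$ is a negative multiple of $g_w$, then \eqref{Y} reduces on $E$ to
\begin{equation}\label{cross}
Y_w(u+1)\,Y_w(u-1)=c_w .
\end{equation}
In that situation, for $w\notin K$ each of $(w,u\pm1)$ is an event if the other is, while for $w\in K$ they cannot both be events. Consequently, \emph{a singularity from $v\notin K$ has $\ell=0$ and $v'=v$, while one from $v\in K$ has $\ell>0$, and $v'\in K$ if $\ell$ is finite.}

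\subsection{Counting degrees}

Following the idea of Halburd \cite{halburd}, we compute $\deg Y_w(u)$ twice, from the zeros of $Y_w(u)$ and from those of $1+Y_w(u)$:
\begin{equation}\label{deg}
\deg Y_w(u)=\sum_E\deg E\;[-y_w(u)]_+=\sum_E\deg E\;\epsilon_w(u).
\end{equation}
Multiply by $z^u$ and sum over $u\ge1$. By \eqref{dec}, summing over the singularities on all divisors,
\begin{equation}\label{gen}
\beta(z)+\sum\deg E\;z^{u_0}Q(z)=0,\qquad
Q(z)=\sum_{u=0}^{\ell}[-\eta^v(u)]_+z^u-z^{-1}e_v-z^{\ell+1}e_{v'} .
\end{equation}
Here $\beta(z)$ is the sum of $\sum_{u\ge1}[-y(u)]_+z^u$ over the coordinate hyperplanes, on each of which $y$ is a nonzero solution of \eqref{trop}.

For a return with $\ell>0$, put $e=e_v+e_{v'}$ and
$$
\pi_\pm=\sum_{0<u<\ell}[\pm\eta^v(u)]_+,\qquad \rho=C^{-1}\big(\pi_-+\tfrac12Ae\big).
$$
Since $[g_v]_+=Ae_v$, the vector $C\rho$ is the sum of $[-\eta^v(u)]_+$ over $0\le u\le\ell$ with the two end terms halved. Thus $\rho$ is nonnegative and additive over successive returns. Also $C^{-1}Q(1)=\rho-\frac12e$.

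\begin{lem}\label{ineq}
If $K\ne\emptyset$ and the entropy is zero, then some singularity with $0<\ell<\infty$ satisfies $\sum_{w\in K}\rho_w\le1$.
\end{lem}

\begin{prf}
Zero entropy and \eqref{deg} make \eqref{gen} absolutely convergent for $0<z<1$. Let $C(z)=z+z^{-1}-A$, whose inverse has nonnegative entries for $z>0$. Let $\phi_z(t)$ be the sum of the entries of $C(z)^{-1}t$ over $K$. A singularity from $v\notin K$ has $Q(z)=-C(z)e_v$, so $\phi_z(Q(z))=0$. By \eqref{pos}, $\phi_z(\beta(z))>0$ for $z$ near 1.

Again by \eqref{pos}, there is an $\ell_1$ such that, for all $v,v'$ and all $z$ near 1, $\phi_z$ is positive on
$$\sum_{u=0}^{\ell_1}[-\eta^v(u)]_+z^u-z^{-1}e_v-e_{v'} .$$
So $\phi_z(Q(z))>0$ whenever $\ell_1\le\ell\le\infty$. Finitely many triples $(v,\ell,v')$ with $v,v'\in K$ remain, and for each of them $\phi_1(Q(1))=\sum_{w\in K}\rho_w-1$. If this were positive for all those that occur, then applying $\phi_z$ to \eqref{gen}, with $z$ near 1, would give a positive number.
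\end{prf}

We now determine when this inequality can hold. Summing \eqref{trop} over $0<u<\ell$ gives
$$\rho+\tfrac12e=C^{-1}(\pi_-+e)=C'^{-1}(\pi_++e),$$
and the entries of this vector over $K$ add up to at most 2. If $v\ne v'$, one of the entries at $v,v'$ is at most 1. We may assume that it is the one at $v$, because reversing time exchanges $v$ and $v'$ without changing $\rho$. If $v=v'$, then $e=2e_v$. In both cases $v=(i,i')$ satisfies
$$(C^{-1})_{vv}\le1,\qquad (C'^{-1})_{vv}\le1 .$$

The diagonal entries of the inverse Cartan matrix are $i(n+1-i)/(n+1)$ in type $A_n$, and $1,2,\ldots,n-2,\frac n4,\frac n4$ in type $D_n$. In type $E$ they are at least $\frac43$. So, after relabelling, $i$ is vertex 1 of $A_n$ or vertex 1 of $D_n$. In these two cases let $\bw_0,\ldots,\bw_{h-2}$ be, respectively,
$$
e_1,\ldots,e_n\qquad\text{and}\qquad e_1,\ldots,e_{n-2},\ e_{n-1}+e_n,\ e_{n-2},\ldots,e_1 .
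$$
With $\bw_{-1}=\bw_{h-1}=0$ we have $A\bw_j=\bw_{j-1}+\bw_{j+1}$. The sum $\bar\bw=\sum_j\bw_j$ is $(1,\ldots,1)$ or $(2,\ldots,2,1,1)$, and $C\bar\bw=\bw_0+\bw_{h-2}$. The same applies to $i'$, giving vectors $\bw'_j$. Define the node $v^*$ by $e_{v^*}=\bw_{h-2}\otimes\bw'_{h'-2}$.

For $1\le u\le N-1$ put
$$
\eta_1(u)=\begin{cases}\bw_{u-1}\otimes\bw'_0&u\le h,\\-\bw_{h-2}\otimes\bw'_{u-h-1}&u\ge h,\end{cases}
\qquad
\eta_2(u)=\begin{cases}-\bw_0\otimes\bw'_{u-1}&u\le h',\\ \bw_{u-h'-1}\otimes\bw'_{h'-2}&u\ge h'.\end{cases}
$$
Each of these solves \eqref{trop}, and their sum agrees with $\eta^v$ at $u=1,2$. So $\eta^v=\eta_1+\eta_2$ up to and including the first time $u\ge2$ at which they have opposite signs at some node. That node can only be $v$ or $v^*$. From the lists above, it happens before $u=N-1$ only if both vertices are of type $D$ and $h=h'$.

\emph{Suppose this is not the case.} Then $\eta^v(N-2)=g_{v^*}$ and $\eta^v(N-1)=0$, so $(N,v^*)$ is a return. The zeros of $\eta^v$ in $[1,N]$ are $1$, $N-1$, and also $h$ if $h=h'$. A return needs zeros at $\ell\pm1$, and $A_1\times A_1$ and $A_2\times A_2$ are excluded, so no return has $0<\ell<N$. For $\ell=N$ we find $\pi_-+e=(\bw_0+\bw_{h-2})\otimes\bar\bw'$. By additivity, every return with $\ell>0$ therefore has
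$$\rho\ge\bar\bw\otimes\bar\bw'-\tfrac12(e_v+e_{v^*}).$$
In type $A\times A$ the right-hand side is $\frac12$ at $v$ and $v^*$, and 1 elsewhere. Since $v\in K$, Lemma \ref{ineq} gives $K\subset\{v,v^*\}$, which is case (i). In types $D\times A_n$ with $n\ge2$ and $D\times D$, the entry at $v$ is $\frac32$ and $3$ respectively, contradicting Lemma \ref{ineq}.

\emph{Suppose instead that $v=(1,1)$ in $D_n\times D_n$.} Now $\eta^v=\eta_1+\eta_2$ for $1\le u\le h-1$, with zeros only at the two ends, and $\eta^v(h-2)=g_v$. A return with $\ell=2$ would need $g_v=-g_{v'}$, so the first return is $(h,v)$. For this return $\pi_-+e=\bw_0\otimes\bar\bw$. In general, then, $\ell$ is a multiple of $h$ and
$$\rho=\frac{\ell}{h}\left(\tfrac12\,\bar\bw\otimes\bar\bw-e_v\right).$$
The vector in brackets is 1 at $v$ and positive elsewhere. So Lemma \ref{ineq} forces $K=\{v\}$, and some singularity must have length exactly $h$.

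\subsection{Confinement}

To find the actual length of a singularity from $v\in K$, shift time so that $u_0=0$. By \eqref{cross}, $Y_v(1)=-c_v$ on $E$. Define $t(u)$ by $t(1)=0$, $t(2)=e_v$ and
\begin{equation}\label{tt}
t(u+1)+t(u-1)=\max\big(At(u),A't(u)\big)=A't(u)+[Gt(u)]_+ .
\end{equation}
Then $Gt$ solves \eqref{trop}, so $Gt=\eta^v$. Let $\chi_u=Y(u)^{t(u+1)}Y(u+1)^{-t(u)}$. From \eqref{Y},
$$
\chi_u/\chi_{u-1}=c^{-t(u)}\,Y(u)^{[\eta^v(u)]_+}(1+Y(u))^{-\eta^v(u)} .
$$
While the singularity lasts, $y(u)$ is a positive multiple of $\eta^v(u)$, so this ratio equals $c^{-t(u)}$ on $E$. Since $\chi_1=Y_v(1)$, we obtain
\begin{equation}\label{chi}
\chi_u=-c_v\,c^{-t(2)-\cdots-t(u)}\quad\text{on }E,\qquad 2\le u\le\ell .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
In case (i), Theorem \ref{main1} gives Liouville integrability, and Lemma \ref{ent} gives zero entropy. By Lemma \ref{ent} and the previous subsection, it remains to treat $D_n\times D_n$ with $K=\{v\}$, $v=(1,1)$.

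Here \eqref{tt} is solved by
$$t(u)=\sum_{j+j'=u-2}\bw_j\otimes\bw_{j'}-\delta_{u,h}e_v,\qquad 1\le u\le h.$$
For $u<h$ the entry $t_v(u)$ is $\delta_{u,2}$, so \eqref{chi} gives $\chi_{h-1}=-1$. The vectors $t(h-1)$ and $t(h)+e_v$ lie in $\ker G$. Using $\bw_{h-2-j}=\bw_j$, their difference is
$$
t(h)+e_v-t(h-1)=\sum_{j=0}^{h-2}\bw_j\otimes(\bw_j-\bw_{j+1})=C\iota-\mathbf f\otimes\mathbf f,
$$
where $\iota=\sum_ie_i\otimes e_i$ and $\mathbf f=e_{n-1}-e_n$. For $t\in\ker G$ we have $Y^t=\gamma^t$ and $\gamma^{Ct}=c^t$. In particular $\gamma^{C\iota}=c_v$, and $\kappa=\gamma^{\mathbf f\otimes\mathbf f}$ satisfies $\kappa^2=1$. Thus $\chi_{h-1}=\kappa c_v/Y_v(h-1)$, and with \eqref{cross} we get
$$Y_v(h-1)=-\kappa c_v,\qquad Y_v(h+1)=-\kappa\qquad\text{on }E.$$
If $\kappa=-1$, no singularity has length $h$, so the entropy is positive. If $\kappa=1$, which is the condition in (ii), then $(v,h+1)$ is an event and $(v,h-1)$ is not. So every singularity from $v$ has length $h$.

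In the latter case, let $n_w(z)=\sum\deg E\;z^{u_0}$, summed over the singularities from $w$. As an identity of formal series, \eqref{gen} reads
$$C(z)^{-1}\beta(z)+n_v(z)\,C(z)^{-1}Q(z)=\sum_{w\ne v}n_w(z)e_w .$$
On the row $\Delta\times\{1\}$ we have $Q(z)=(1+z^h)Ae_v-(z^{-1}+z^{h+1})e_v$. Also $C(z)\sum_j\bw_jz^{j+1}=(1+z^h)\bw_0$, so that $(C(z)^{-1})_{vv}=(z+z^{h-1})/(1+z^h)$. Hence
$$\big(C(z)^{-1}Q(z)\big)_v=-\frac{(1-z^2)(1-z^{2h-2})}{1+z^h}.$$
The series $\beta$ has periodic coefficients, and the poles of $C(z)^{-1}$ lie on the unit circle. It follows that $n_v$, and then every $n_w$, is a rational function with poles only on the unit circle. By \eqref{dec} and \eqref{deg} the degrees grow polynomially, so the entropy is zero.
\end{proof}

\subsection{Laurentification}

Return to the normal form \eqref{oct}, \eqref{bc}, for a pair allowed in Theorem \ref{main2}. Let $v=(1,1)$ and $v^*=(k-1,m-1)$, and assume $p\ne1,q^{2N}$, so that $K=\{v,v^*\}$. Introduce tau functions by
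\begin{equation}\label{tau}
\begin{gathered}
x_{r,s}(u)=\frac{\theta_{r,s}(u)}{\sigma(u-r-s)\,\tau(u+r+s)},\\
\theta_v(u)=\sigma(u)\tau(u),\qquad\theta_{v^*}(u)=\sigma(u-N)\tau(u+N).
\end{gathered}
\end{equation}
On the sides of the rectangle, the first formula and \eqref{bc} define $\theta$. Then $\theta$ satisfies \eqref{oct}. At $v$ and $v^*$ a common factor cancels, leaving
\begin{align*}
\sigma(u+1)\,\tau(u-1)&=q\,\theta_{2,1}(u)+pq^{-1}\theta_{1,2}(u),\\
\tau(u+N+1)\,\sigma(u-N-1)&=pq^{1-N}\theta_{k-2,m-1}(u)+q^{N-1}\theta_{k-1,m-2}(u).
\end{align*}
There are $km+1$ initial values: $\theta_w(u)$ for $w\notin K$ and $u\in\{0,1\}$, $\sigma(j)$ for even $j\in[-N,1]$, and $\tau(j)$ for even $j\in[0,N+1]$. For $(k,m)=(2,5)$ this is, up to rescaling and the choice of initial data, the 11-dimensional lift found in \cite{HK}.

\begin{thm}
The tau functions generated by this system are Laurent polynomials in the initial values.
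\end{thm}

\begin{prf}
For a singularity from $v$, \eqref{tt} gives $t(u)=\sum_{r+s=u}e_{(r,s)}$ for $0<u<N$, and $t(N)=-e_{v^*}$. By \eqref{chi}, $Y_{v^*}(N-1)=-c_{v^*}\neq-1$ on $E$, and then $Y_{v^*}(N+1)=-1$ by \eqref{cross}. So its length is $N$. By symmetry the same holds for singularities from $v^*$.

The monomial map from the torus of initial values to $\X_0$ is surjective with connected kernel. A prime divisor in that torus therefore either dominates $\X_0$, and has no events, or is the pullback of some $E$. Along it, \eqref{T} shows that $o(u)=\ord x(u)$ satisfies
$$o(u+1)+o(u-1)=Ao(u)-[-y(u)]_++\epsilon(u),\qquad o(0)=o(1)=0 .$$
By \eqref{dec}, $o$ is a sum of contributions from the individual singularities.

A singularity from $w\notin K$ contributes only a simple zero of $x_w(u_0)$. One from $v$ contributes simple zeros of $x_v(u_0)$ and $x_{v^*}(u_0+N)$, and simple poles of all the $x_{r,s}(u_0+r+s)$. One from $v^*$ contributes the mirror image of this pattern. In \eqref{tau}, these are exactly the effects of a simple zero of $\theta_w(u_0)$, $\sigma(u_0)$ and $\tau(u_0+N)$ respectively.

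Each $x_w(u)$ with $u\ge2$ introduces exactly one new tau function, so the orders of the $x_w(u)$ determine those of the tau functions. The order of each tau function is therefore 0 or 1. Having no poles on the torus, it is a Laurent polynomial.
\end{prf}

\section{Concluding remarks}

Theorem \ref{main2} stops one step short of showing that, for nonperiodic deformations, zero entropy is equivalent to Liouville integrability. The missing step is the $D_n\times D_n$ family, for which we have proved polynomial degree growth but have not constructed first integrals. Its smallest member is the six-dimensional map obtained by deforming the central node of $A_3\times A_3$.

The classification also omits $D_n\times A_1$ and $A_2\times A_2$, where two columns of the exchange matrix are proportional, and the diagrams that are not simply laced. Theorem \ref{main1} does cover $A_3\times A_1$ and $A_2\times A_2$. Finally, our proof of the Laurent property does not use a cluster structure on the tau functions. It would be interesting to describe quivers for them which extend those of \cite{HK,GHK}.

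\begin{thebibliography}{99}

\bibitem{AMM} A. Alekseev, A. Malkin and E. Meinrenken, Lie group valued moment maps, J. Differential Geom. 48 (1998) 445--495.

\bibitem{AFT} M. Arnold, D. Fuchs and S. Tabachnikov, A family of integrable transformations of centroaffine polygons: geometrical aspects, arXiv:2112.08124.

\bibitem{BV} M.P. Bellon and C.-M. Viallet, Algebraic entropy, Comm. Math. Phys. 204 (1999) 425--437.

\bibitem{DN} T.-C. Dinh and V.-A. Nguy\^en, Comparison of dynamical degrees for semi-conjugate meromorphic maps, Comment. Math. Helv. 86 (2011) 817--840.

\bibitem{FH} A.P. Fordy and A.N.W. Hone, Discrete integrable systems and Poisson algebras from cluster maps, Comm. Math. Phys. 325 (2014) 527--584.

\bibitem{frieden} G. Frieden, Affine type $A$ geometric crystal on the Grassmannian, arXiv:1706.02844.

\bibitem{GHK} J.E. Grabowski, A.N.W. Hone and W. Kim, Deformed cluster maps of type $A_{2N}$, arXiv:2402.18310.

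\bibitem{halburd} R.G. Halburd, Elementary exact calculations of degree growth and entropy for discrete equations, Proc. R. Soc. A 473 (2017) 20160831.

\bibitem{HKM} A.N.W. Hone, W. Kim and T. Mase, New cluster algebras from old: integrability beyond Zamolodchikov periodicity, arXiv:2403.00721.

\bibitem{HK} A.N.W. Hone and T.E. Kouloukas, Deformations of cluster mutations and invariant presymplectic forms, arXiv:2107.11866.

\bibitem{iitaka} S. Iitaka, Logarithmic forms of algebraic varieties, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 23 (1976) 525--544.

\bibitem{keller} B. Keller, The periodicity conjecture for pairs of Dynkin diagrams, Ann. Math. 177 (2013) 111--170.

\bibitem{kim} W. Kim, Integrable deformations of cluster maps of type $D_{2N}$, arXiv:2506.06182.

\bibitem{kri} I. Krichever, Commuting difference operators and the combinatorial Gale transform, arXiv:1403.4629.

\bibitem{KI} I. Krichever and A. Ilyina, Triangular reductions of 2D Toda hierarchy, arXiv:1609.05120.

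\bibitem{KP} I.M. Krichever and D.H. Phong, On the integrable geometry of soliton equations and $N=2$ supersymmetric gauge theories, J. Differential Geom. 45 (1997) 349--389.

\bibitem{lyness} R.C. Lyness, Note 1581, Math. Gaz. 26 (1942) 62.

\bibitem{volkov} A.Yu. Volkov, On the periodicity conjecture for Y-systems, Comm. Math. Phys. 276 (2007) 509--517.

\bibitem{zam} Al.B. Zamolodchikov, On the thermodynamic Bethe ansatz equations for reflectionless ADE scattering theories, Phys. Lett. B 253 (1991) 391--394.

\end{thebibliography}
\end{document}
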